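# Three-parameter persistent homology in matrix multiplication time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a free trigraded chain complex of total rank $n$, we compute a minimal presentation of its homology in time $O(n^\omega)$. This bound was previously known only for one and two parameters. We also compute the full minimal free resolution in time $O(n^4)$, and show that its matrices can require $\Omega(n^4)$ nonzero entries. For any fixed number $d$ of parameters, we compute all graded Betti numbers and a presentation in time $O(n^{\max(\omega,d-1)})$, which is optimal for $d\ge4$.

## 1. Introduction

Fix a field $k$ and an integer $d\ge 2$. The input is a complex
$$X\xrightarrow{f}Y\xrightarrow{g}W$$
of free $\mathbb Z^d$-graded modules over the polynomial ring in $d$ variables, with homogeneous bases and total rank $n$. The main example is three consecutive chain modules of a one-critical filtration. Grades are arbitrary, and ties are allowed. We want to describe $H=\ker g/\operatorname{im}f$.

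Time counts field operations and operations on $O(\log n)$-bit integers. Throughout, $\omega\in(2,3)$ is any number such that $m\times m$ matrices over $k$ can be multiplied in time $O(m^\omega)$, for example $\omega=2.373$.

### Previous results

For $d=2$, Lesnick and Wright [LW] compute a minimal presentation in time $O(n^3)$. Bauer, Lenzen and Lesnick [BLL] gave a cohomological algorithm for the minimal free resolution, based on reducing a matrix with respect to two orders at once. Building on this, Dey, Lavrenko and Mukherjee [DLM] recently obtained $O(n^\omega)$ for minimal presentations and resolutions. They also reduced matrix multiplication to computing a minimal presentation.

For $d\ge3$, kernels are no longer free. Carlsson, Singh and Zomorodian [CSZ] use Gröbner bases. Dey and Xin [DX], adapting an algorithm of Skryzalin, compute a presentation in time $O(n^{d+1})$, which is $O(n^4)$ for $d=3$. Dey and Varshney [DV] give a practical algorithm for minimal presentations when $d=3$, by extending the column reductions of [LW] to a three-dimensional grid. They also mention a Gröbner basis algorithm announced by Bender et al. I know of no previous subcubic bound for $d=3$.

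### New results

**Theorem A.** Let $d=3$.

1. A minimal presentation of $H$ with $O(n^2)$ nonzero entries can be computed in time $O(n^\omega)$.
2. A minimal free resolution of $H$ can be computed in time $O(n^4)$.
3. Over every field there are inputs for which every minimal free resolution of $H$, in any homogeneous bases, has $\Omega(n^4)$ nonzero entries.

**Theorem B.** Let $d\ge2$ be fixed.

1. All nonzero graded Betti numbers of $H$ can be computed in time $O(n^{\max(\omega,d-1)})$.
2. A presentation of $H$, not necessarily minimal, can be computed in the same time.
3. Over every field there are inputs for which $H$ has minimal generators in $\Omega(n^{d-1})$ distinct grades.

All algorithms are deterministic. A bigraded complex is a special case of a trigraded one, so by [DLM] the exponent in A(1) cannot be improved without improving matrix multiplication. The bound in A(2) is optimal by A(3). For $d\ge4$, the bounds in B(1) and B(2) are optimal by B(3).

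These are worst-case results, and I make no claim about practical running times. The lower bounds concern algebraic inputs as defined above.

The proof of A(1) sweeps through the two-parameter slices. Treating each slice from scratch would cost $n^{\omega+1}$ in total. We instead choose transitions between slices that are both sparse and semiseparable. Sparsity keeps the output small, and semiseparability lets us combine many steps by fast matrix multiplication.

## 2. Preliminaries

Put $Z=\ker g$ and $K=\ker f$. After replacing coordinates by their ranks, all grades lie in $[1,n]^d$.

We identify maps of free modules with their scalar matrices. If $M$ is a submodule of a free module with basis $E$, we regard each $M_a$ as a subspace of $k^E$, and write $M_\infty=\bigcup_aM_a$. The grade $\operatorname{gr}v$ of a nonzero $v\in k^E$ is the join of the grades in its support. Thus $Z_a=\{v\in Z_\infty:\operatorname{gr}v\le a\}$.

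**Linear algebra.** For matrices of size $O(s)$, one can compute inverses, kernels, echelon forms and the greedy maximal independent set of columns in time $O(s^\omega)$ [JPS]. By taking $s$ rows at a time, one can multiply an $r\times s$ matrix by an $s\times s$ matrix, or find a maximal invertible submatrix of it, in time $O((r+s)s^{\omega-1})$.

**Cancellation.** A nonzero matrix entry is *local* if its row and column have the same grade. A free resolution is minimal exactly when it has no local entries.

We use the following standard fact. Suppose a differential in a free resolution is
$$A=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix},$$
where $\alpha=A[I,J]$ is an isomorphism of graded modules. Delete the basis elements in $I$ and $J$, replace $A$ by $\delta-\gamma\alpha^{-1}\beta$, and delete the corresponding rows or columns of the two adjacent differentials. The result is a free resolution of the same module.

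If $I,J$ select a maximal invertible submatrix of the local part of $A$, then $\alpha$ is an isomorphism and $\delta-\gamma\alpha^{-1}\beta$ has no local entries. This holds because taking the local part is reduction modulo the homogeneous maximal ideal.

**Bireduced bases.** Let $E$ be a finite set with bigrades $(x_i,y_i)$. Let $<_1$ be the order by $x$ and then $y$. Let $<_2$ be the order by $y$ and then $x$. Break the remaining ties in the same way in both orders. For $0\ne z\in k^E$, the *pivots* $p_1(z)$ and $p_2(z)$ are the largest elements of its support in these orders. Hence
$$\operatorname{gr}z=(x_{p_1(z)},y_{p_2(z)}).$$

A basis of a subspace $U\subseteq k^E$ is *bireduced* if its $p_1$-pivots are distinct and its $p_2$-pivots are distinct. We use two known results.

- A bireduced basis is a basis of the free bigraded module $b\mapsto\{u\in U:\operatorname{gr}u\le b\}$ [BLL, Theorem 19].
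- A bireduced basis of the kernel of a matrix of size $O(s)$ can be computed in time $O(s^\omega)$ [DLM, §4].

## 3. Kernels of bigraded matrices with few rows

Fix $N\le n$ *slots* $1,\dots,N$ with first coordinates $x_1\le\dots\le x_N$. A *class* is a maximal set of slots with equal first coordinate. In this section $s$ is a power of two and $s=O(n)$.

Cut the list of slots immediately before and after each class that contains an index divisible by $s$. Call the resulting pieces *$s$-strips*. There are $O(n/s)$ of them. Each is a single class or has fewer than $s$ slots. A $2s$-strip is either an $s$-strip, or has fewer than $2s$ slots and is a union of at most three $s$-strips.

An *$s$-circuit* acts on $N$ slot registers and on $s$ carry registers, the latter initially zero. It has one gate for each $s$-strip $S$, and the gates are applied from left to right. The gate for $S$ is a linear map on the carry registers and the registers of $S$. It is stored as $\mathrm{Id}+UV$, where $U$ has at most $2s$ columns. The circuit *computes* an $N\times N$ matrix $T$ if it transforms every row vector $u$ in the slot registers into $uT$.

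This is a variant of the sequentially semiseparable matrix format; see [PSV]. We prove the two properties we need.

**Lemma 1.** In time $O(ns^{\omega-1})$ one can apply an $s$-circuit to $s$ row vectors. In the same time one can turn $s$-circuits for $T$ and $T'$ into a $2s$-circuit for $TT'$.

*Proof.* Applying the gate for $S$ to $s$ rows costs $O((s+|S|)s^{\omega-1})$. Summing over strips gives the first claim.

For the second, give the two circuits disjoint carry registers. A gate of the second circuit then commutes with all gates of the first circuit on later strips. We may therefore group the gates by $2s$-strips and multiply the gates in each group.

If the $2s$-strip is an $s$-strip, use
$$(\mathrm{Id}+UV)(\mathrm{Id}+U'V')=\mathrm{Id}+UV+\bigl(U'+U(VU')\bigr)V',$$
which has inner dimension at most $4s$. Otherwise at most six gates act on fewer than $4s$ registers, and we multiply them explicitly. Either case costs $O((s+|S|)s^{\omega-1})$. ∎

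The next lemma maintains a minimum-weight basis during a sweep, as [MS] does for graphs. The test $p_1=p_2$ for a redundant generator is from [DLM, Theorem 11].

**Lemma 2.** Let $E$ be a set of slots with bigrades $(x_i,y_i)$ and a tie-breaking order. Let $\Lambda$ be a matrix with columns $\lambda_i\in k^w$ for $i\in E$, where $w\le s$. Define a bigraded module by
$$M_b=\operatorname{span}\{\lambda_i:\operatorname{gr}i\le b\}.$$
In time $O(ns^{\omega-1})$ one can compute a set $G\subseteq E$ and a bireduced basis $(z_i)_{i\in P}$ of $\ker\Lambda$, indexed so that $p_1(z_i)=i$, with the following properties.

(a) The basis splits into $O(n/s)$ groups, consecutive in $<_1$. Each group is jointly supported on at most $2s$ slots.

(b) Each $i\in E\setminus G$ lies in $P$ and satisfies $\operatorname{gr}z_i=\operatorname{gr}i$ and $z_i=e_i+\sum_{j\in G}z_i(j)e_j$.

(c) The $\lambda_j$ with $j\in G$ generate $M$ minimally. The $z_i$ with $i\in P\cap G$ are supported on $G$ and form a basis of the syzygies of these generators. Each class contains at most $w$ elements of $G$.

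In the same time one obtains an $s$-circuit for the matrix $T$ whose $i$th column is $z_i$ for $i\in P$, zero for $i\in E\setminus P$, and $e_i$ for $i\notin E$.

*Proof.* Sort $E$ by radix sort. Divide its intersection with each strip into $<_1$-consecutive blocks of at most $s$ slots, using $O(n/s)$ blocks in all.

Process the blocks in order, maintaining a set $B$ that is initially empty. For a block $C$, compute a bireduced basis of the kernel of the columns $B\cup C$. Then replace $B$ by $B\cup C$ minus the $p_2$-pivots of this basis.

Every nonzero vector of this kernel has its $p_2$-pivot among the removed slots. So the new columns $B$ are independent. By counting dimensions, they span the same space as the columns $B\cup C$. Thus $|B|\le w$ throughout, and each block costs $O(s^\omega)$.

The $p_1$-pivots found for $C$ lie in $C$, because $B$ is independent and precedes $C$. A $p_2$-pivot is removed and never appears again. The total number of vectors found is $|E|-\operatorname{rank}\Lambda$. Together they therefore form a bireduced basis of $\ker\Lambda$ satisfying (a).

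Call $i\in P$ *redundant* if $p_2(z_i)=i$, and let $G$ consist of all other slots of $E$. A redundant slot never enters $B$, so it occurs only in the vectors of its own block.

Let $R$ be the set of redundant slots of a block, and let $\mathcal Z$ have columns $z_i$ for $i\in R$. The matrix $\mathcal Z[R,R]$ is invertible and triangular for both orders, and so is its inverse. Replace $\mathcal Z$ by $\mathcal Z\,\mathcal Z[R,R]^{-1}$. Then replace each other vector $z$ of the block by $z-\mathcal Z\,z|_R$. Up to a nonzero scalar, each vector changes only by multiples of vectors whose two pivots are both strictly smaller. All pivots are therefore preserved.

After this normalization, (b) holds and the remaining $z_i$ are supported on $G$. By (b), the slots in $G$ generate $M$. A kernel vector supported on $G$ has coefficient zero on every redundant $z_i$. Hence the $z_i$ with $i\in P\cap G$ form a basis of the syzygies.

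If one of these syzygies had a local entry, its support would have a greatest bigrade, and its two pivots would coincide. This is excluded, so $G$ generates minimally. A linear dependence among the elements of $G$ in one class would make one of largest $y$-coordinate unnecessary. This proves (c).

It remains to build the circuit. On entering a strip $S$, let the carry hold the input values $u_j$ for the current set $B$. For $i\in S\cap P$, the vector $z_i$ is supported on $B\cup(G\cap S)\cup\{i\}$. The set $B$ on leaving the strip is contained in $B\cup(G\cap S)$.

By (b), every register therefore changes by a linear combination of the carry registers and the registers in $G\cap S$. We have $|G\cap S|\le s$, either because $|S|<s$ or by (c). So the gate has the required form, and it can be written down in time $O(s(s+|S|))$. ∎

## 4. Three parameters

Call the third coordinate of a grade its *level*. For a trigraded module $M$, write $M_c$ for its bigraded slice at level $c$.

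The grades of $W$ play no role, so we may assume that the levels occurring in $X$ and $Y$ are $1,\dots,h$. Let $w_c$ be the number of basis elements of $X$ and $Y$ at level $c$. Let $s_c$ be the least power of two with $s_c\ge w_c$. Then $\sum_cs_c\le2n$.

Let $\lambda^c$ be the projection onto the level-$c$ coordinates of $Y$. Then
$$Z_{c-1}=Z_c\cap\ker\lambda^c,\qquad Z_c/Z_{c-1}\cong\lambda^c(Z_c).$$

### 4.1 The sweep

Create one slot for each vector of a bireduced basis of $Z_\infty$, with respect to the first two coordinates. Create one more slot for each basis element $\xi$ of $X$. It holds $f(\xi)$ and has the bigrade of $\xi$. Sort these $N\le n$ slots by first coordinate.

We perform steps $c=h,h-1,\dots,1$. Before step $c$, slot $i$ holds a vector $v_i^c$ and a bigrade $b_i^c$. Let $v^c$ be the matrix with columns $v_i^c$. The invariant is:

> The vectors $v_i^c$, placed at bigrades $b_i^c$, generate $Z_c$.

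Call the slot of $\xi$ *fresh* at step $c$ if $\xi$ has level $c$. In step $c$, apply Lemma 2 with $s=s_c$ to
$$E_c=\{i:\lambda^cv_i^c\neq0\},\qquad \lambda_i=\lambda^cv_i^c,$$
putting fresh slots first among slots of equal bigrade. Denote the outputs by $G_c,P_c,z_i^c,T_c$. Set
$$v^{c-1}=v^cT_c.$$
Set $b_i^{c-1}=\operatorname{gr}z_i^c$ for $i\in P_c$, and keep the other bigrades.

The nonzero columns of $T_c$ form a basis of the graded kernel of $\lambda^cv^c$, so the invariant is preserved. Since $p_1(z_i^c)=i$, the first coordinate of a slot never changes. Hence the $s$-strips are the same in all steps.

The slot of $\xi$ lies outside $E_c$ whenever $c$ exceeds the level of $\xi$. It therefore still holds $f(\xi)$, with its original bigrade, when it becomes fresh.

**Lemma 3.** All the data $G_c$, $P_c$, $z_i^c$, $b_i^c$ and $\lambda^cv^c$ can be computed in time $O(n^\omega)$.

*Proof.* The initial matrix $v^h$ costs $O(n^\omega)$. We never form the later matrices $v^c$ in full.

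Assign to the steps $h,\dots,1$ disjoint dyadic intervals $[js_c,(j+1)s_c)$, from left to right, each as early as possible. They fit inside $[0,4n)$.

Define a recursive procedure on dyadic intervals. For an interval of length $s$, its input is the current rows of $v$ whose levels are assigned inside the interval. There are at most $s$ such rows. The procedure performs the steps in the interval, updating the slot bigrades, and returns an $s$-circuit for the product of their matrices $T_c$.

- If the interval contains no step, return the identity circuit.
- If it is the interval of a step, use Lemma 2.
- Otherwise, run the left half, apply its circuit to the rows belonging to the right half, run the right half, and compose the two circuits.

By Lemmas 1 and 2, the work outside recursive calls is $O(ns^{\omega-1})$. There are $O(n/s)$ intervals of length $s$. Since $\omega>2$, the total is
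$$O\Bigl(n^2\sum_{s=2^j=O(n)}s^{\omega-2}\Bigr)=O(n^\omega).\qquad∎$$

### 4.2 A sparse presentation

Let $F_0$ be free on symbols $[j,c]$ of grade $(b_j^c,c)$, for $j\in G_c$. Define $\varepsilon:F_0\to Z$ by $\varepsilon[j,c]=v_j^c$. Put $\tau_i^0=0$ and
$$
\tau_i^c=\begin{cases}
[i,c] & i\in G_c,\\
\tau_i^{c-1}-\sum_{j\in G_c}z_i^c(j)\,[j,c] & i\in E_c\setminus G_c,\\
\tau_i^{c-1} & i\notin E_c.
\end{cases}
$$
We have $v^0=0$, because $Z_0=0$. By induction and Lemma 2(b), $\varepsilon\tau_i^c=v_i^c$, and $\tau_i^c$ is supported on grades at most $(b_i^c,c)$.

Let $F_1$ be free on symbols $\rho_{i,c}$ of grade $(\operatorname{gr}z_i^c,c)$, for $i\in P_c\cap G_c$. Define $\partial:F_1\to F_0$ by
$$\partial\rho_{i,c}=\sum_{j\in G_c}z_i^c(j)\,[j,c]-\tau_i^{c-1}.$$
Define $\tau:X\to F_0$ by $\tau(\xi)=\tau_i^c$, where $i$ is the slot of $\xi$ and $c$ is its level. Both maps are graded, and they satisfy $\varepsilon\partial=0$ and $\varepsilon\tau=f$.

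**Lemma 4.** The sequence $0\to F_1\to F_0\to Z\to0$ is a minimal free resolution. The matrices $\partial$ and $\tau$ have $O(n^2)$ nonzero entries and can be written down in time $O(n^2)$ after the sweep.

*Proof.* The slice of this sequence at level $c-1$ is a subcomplex of the slice at level $c$. The quotient is the minimal resolution of $\lambda^c(Z_c)$ given by Lemma 2(c). Exactness follows by induction on $c$. A local entry of $\partial$ would be a local entry in one of these quotients, so there is none.

Fix a slot $i$. Unrolling the definition of $\tau_i^c$ stops at the highest level $c'\le c$ with $i\in G_{c'}$, if there is one. We need $\tau_i^{c-1}$ only when $i\in G_c$. Apart from these, we need at most one more expression, for the matrix $\tau$. So each $z_i^c$ is copied $O(1)$ times. It has at most $2s_c$ entries, and the total is $O(N\sum_cs_c)=O(n^2)$. ∎

Run the same sweep on the complex $0\to X\xrightarrow fY$, with the same numbers $s_c$. This gives a minimal resolution $0\to Q_1\to Q_0\to K\to0$.

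The cokernel of $(\partial\ \ \tau):F_1\oplus X\to F_0$ is $H$. Its kernel is isomorphic to $K$ through
$$\Phi(\kappa)=(-\partial^{-1}\tau\kappa,\ \kappa).$$
Let $A$ be the composite of $Q_0\to K$ with $\Phi$. We obtain a free resolution of $H$:
$$0\to Q_1\to Q_0\xrightarrow{A}F_1\oplus X\xrightarrow{(\partial\ \ \tau)}F_0.\tag{1}$$
All four modules have rank $O(n^2)$.

### 4.3 Proof of Theorem A(1)

We minimize (1) without writing down $A$.

**Redundant generators.** Suppose the slot $i$ of $\xi$ is fresh at step $c$ and belongs to $G_c$. Then the column of $\xi$ is the unit vector $[i,c]$, which has the same grade as $\xi$. Cancel all such pairs. Since the cancelled columns are unit vectors, this only deletes rows and columns of $(\partial\ \ \tau)$. It also deletes rows of $A$; call the resulting matrix $A'$.

No local entry remains in the presentation matrix. There is none in $\partial$. Consider a remaining column of $\tau$, belonging to a slot $i$ that is fresh at step $c$. A local entry in it would lie in a row $[j,c]$, where $j<_1i$ and $j$ has the same bigrade as $i$. By the tie-breaking rule, $j$ is fresh, so this row has been deleted.

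**Redundant relations.** We compute only the local part of $A'$, one level at a time. Fix $c$ and put $s=s_c$. A bar denotes restriction to the coordinates of level $c$.

Let $\kappa$ be one of the computed generators of $K$ at level $c$. Lemma 3 provides $\bar\kappa$. The level-$c$ part of $\Phi(\kappa)$ is $(\bar\theta,\bar\kappa)$, where
$$\bar\partial\,\bar\theta=-\bar\tau\,\bar\kappa.$$
The columns of $\bar\partial$ are the $z_i^c$ with $i\in R:=P_c\cap G_c$. Its submatrix $\bar\partial[R,R]$ is triangular and invertible. Therefore
$$
\begin{pmatrix}\bar\theta\\ \bar\kappa\end{pmatrix}=L_c\bar\kappa,
\qquad
L_c=\begin{pmatrix}-\bar\partial[R,R]^{-1}\,\bar\tau[R,\cdot]\\ \mathrm{Id}\end{pmatrix}.
$$
The matrix $L_c$ has $O(n)$ rows and at most $s$ columns. Compute it by block back-substitution, using the groups of Lemma 2(a). Each group touches $O(s)$ rows and costs $O(s^\omega)$, for a total of $O(ns^{\omega-1})$.

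There are at most $n$ generators of $K$ at level $c$. By Lemma 2(c), at most $s$ of them share a bigrade. Pack their bigrades into $O(n/s)$ batches, each containing at most $2s$ generators.

For each batch, take the undeleted rows of $L_c$ whose bigrades belong to the batch, and multiply them by the vectors $\bar\kappa$ of the batch. Keep the local entries and find a maximal invertible submatrix. Each row belongs to at most one batch, so this also costs $O(ns^{\omega-1})$.

Over all levels the cost is $O(n\sum_cs_c^{\omega-1})=O(n^\omega)$. We obtain sets $I,J$ selecting a maximal invertible submatrix of the local part of $A'$.

After cancelling $A'[I,J]$, none of the three differentials has a local entry, so the resolution is minimal. The only effect of this cancellation on the presentation matrix is to delete the columns $I$. The resulting minimal presentation is a submatrix of $(\partial\ \ \tau)$, so it has $O(n^2)$ nonzero entries. ∎

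### 4.4 Proof of Theorem A(2)

The last differential of the minimal resolution is a submatrix of $Q_1\to Q_0$. It remains to compute the Schur complement of $A'[I,J]$ in $A'$.

The sweep for $K$ expresses all its generators through the initial basis of $K_\infty$, using $O(N\sum_cs_c)=O(n^2)$ vector additions and scalings. Suppose a linear map $K_\infty\to k^{O(n^2)}$ is known on the initial basis. Repeating these operations on its values evaluates it on all generators in time $O(n^4)$.

The rows $[i,c]$ with $i\in P_c\cap G_c$, ordered by level and then by $<_1$, form an invertible triangular submatrix of $\partial$. Since $\partial$ and $\tau$ have $O(n^2)$ entries, we can evaluate $\Phi$ on the initial basis in time $O(n^3)$. Let $\Phi'$ be $\Phi$ with the coordinates of the first cancellation removed. Evaluating it on all generators gives $A'$.

Since $\operatorname{rank}A'\le\dim K_\infty\le n$, we have $|I|=|J|\le n$. So the linear map
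$$\kappa\mapsto\Phi'(\kappa)-A'[\cdot,J]\,A'[I,J]^{-1}\,\Phi'(\kappa)|_I$$
can be computed on the initial basis in time $O(n^4)$. Evaluating it on the generators outside $J$, and dropping the rows $I$, gives the Schur complement. ∎

## 5. Betti numbers in any number of parameters

We prove Theorem B(1). The recursion alternates between cutting a box and simplifying the input inside it, in the spirit of Chan's algorithm for Klee's measure problem [Ch].

For a complex $D$ of graded modules, let $\operatorname{Kos}_a(D)$ be the total complex of the cube $(D_{a-e_I})_{I\subseteq\{1,\dots,d\}}$, where $e_I=\sum_{i\in I}e_i$. It is an iterated mapping cone, with the directions taken in any order. Hence it is exact in $D$ and preserves quasi-isomorphisms. It is acyclic if all maps of the cube in one direction are isomorphisms. The standard Koszul formula says that the $j$th Betti number of $H$ at $a$ is $\dim H_j(\operatorname{Kos}_aH)$.

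Consider a finite-dimensional chain complex $V$ with $p+1$ increasing filtrations $V^i_t$ by subcomplexes, each running from $0$ to $V$. Put
$$D(V)_a=\bigcap_iV^i_{a_i},\qquad \beta_j(V;a)=\dim H_j(\operatorname{Kos}_aD(V)).$$

For our input, take $p=d-1$ and
$$V=(K_\infty\to X_\infty\to Z_\infty)$$
in degrees $2,1,0$, filtered by each coordinate of the grade. Then $D(V)=(K\to X\to Z)$ is quasi-isomorphic to $H$. So the $\beta_j(V;a)$ are the Betti numbers of $H$.

Write grades as $(c,t)\in\mathbb Z^p\times\mathbb Z$. The notation $c\in(l,u]$ means $l_i<c_i\le u_i$ for all $i\le p$.

**Lemma 5.** Let $p\ge1$.

(a) For $l\le u$ in $\mathbb Z^p$, put $U=\bigcap_{i\le p}V^i_{u_i}$ and $L=\bigcap_{i\le p}V^i_{l_i}$. Give $V'=U/L$ the $p+1$ induced filtrations. Then
$$\dim V'\le\sum_{i\le p}\dim(V^i_{u_i}/V^i_{l_i}),$$
and $\beta_j(V;(c,t))=\beta_j(V';(c,t))$ for all $c\in(l,u]$ and all $t$.

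(b) Give $V''=\operatorname{Cone}(V^i_{m-1}\hookrightarrow V^i_m)$ the other $p$ filtrations, induced termwise. If $a_i=m$, then $\beta_j(V;a)=\beta_j(V'';\hat a)$, where $\hat a$ omits the $i$th coordinate.

*Proof.* (a) The space $U/L$ embeds in $\bigoplus_{i\le p}V^i_{u_i}/V^i_{l_i}$, which gives the dimension bound.

For $l\le c\le u$, put $U_c=\bigcap_{i\le p}V^i_{c_i}$. Each $V^i_{c_i}$ with $i\le p$ contains $L$, so the first $p$ induced filtrations intersect in $U_c/L$. By the modular law,
$$\bigl((V^{p+1}_t\cap U)+L\bigr)\cap U_c=(V^{p+1}_t\cap U_c)+L.$$
Hence $D(V')_{c,t}\cong D(V)_{c,t}/D(V)_{l,t}$, naturally for $l\le c\le u$. The diagram $(c,t)\mapsto D(V)_{l,t}$ is constant in $c_1$, so its Koszul complexes are acyclic. The claim follows.

(b) Take the mapping cone in direction $i$ first. ∎

Store each filtration as an adapted basis labelled by entry times. To induce it on a subspace, compute an echelon form in that basis. To induce it on a quotient, project the basis and select greedily. Both constructions in Lemma 5 thus cost $O((\dim V)^\omega)$.

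A *task* $(V,l,u)$ asks for all nonzero $\beta_j(V;(c,t))$ with $c\in(l,u]$. It has *size at most $s$* if
$$\dim V\le ds\qquad\text{and}\qquad\dim(V^i_{u_i}/V^i_{l_i})\le s\quad\text{for all } i\le p.$$
Let $T_p(s)$ be the time needed for such a task.

For $p=0$, the answer is the homology of the complexes $V^1_t/V^1_{t-1}$. It is determined by the ranks of the diagonal blocks of the differential in the stored basis, so $T_0(s)=O(s^\omega)$.

Let $p\ge1$. If the box is empty, there is nothing to report. The same holds if $s<1$, because the first filtration is then constant on the box.

Otherwise, for each $i\le p$, choose the least $m_i\in(l_i,u_i]$ with $\dim(V^i_{u_i}/V^i_{m_i})\le s/2$. Then also $\dim(V^i_{m_i-1}/V^i_{l_i})\le s/2$.

Handle the grades with $c_i=m_i$ by Lemma 5(b), reporting a grade only for the first such $i$. This gives $p$ tasks of size at most $2ds$, each with one filtration fewer.

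The other grades lie in $2^p$ boxes, whose sides are $(l_i,m_i-1]$ or $(m_i,u_i]$. Passing to a subquotient does not increase the jumps of a filtration. So Lemma 5(a) turns each of these boxes into a task of size at most $s/2$. Thus
$$T_p(s)\le2^pT_p(s/2)+p\,T_{p-1}(2ds)+O(s^\omega).$$

By induction on $p$, the last two terms are $O(s^{\max(\omega,p-1)})$. This exponent differs from $p$, because $\omega$ is not an integer. Hence $T_p(s)=O(s^{\max(\omega,p)})$. The original problem is a task of size $O(n)$ with $p=d-1$. This proves Theorem B(1). ∎

## 6. Presentations in any number of parameters

We prove Theorem B(2). Let $p=d-1$, and let $E$ be the basis of $Y$, which we may assume is nonempty. Let $m\le2n$ be a power of two with $m\ge|E|$.

For $i\le p$, let $r_i(e)$ be the position of $e$ when $E$ is sorted by the $i$th coordinate, with ties broken arbitrarily. For $c\in[1,m]^p$, let $a(c)_i$ be the $i$th coordinate of the element in position $\min(c_i,|E|)$ of this order.

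Sort $E$ also by the last coordinate. In this section, the *pivot* of a nonzero vector $v$ is the last element of its support in this order. Let $t(v)$ be the last coordinate of the grade of the pivot.

For $c\in[0,m]^p$ put
$$V_c=\{v\in Z_\infty: v_e=0\text{ unless }r(e)\le c\},$$
and let $J_c$ be the set of pivots of $V_c$. Restriction $V_c\to k^{J_c}$ is bijective. For $l\le u$ define
$$C(l,u)=\{v\in V_u:v|_{J_l}=0\}.$$
This is a complement of $V_l$ in $V_u$, with pivot set $J_u\setminus J_l$. For $l\le c\le u$ we therefore have
$$C(l,u)=C(l,c)\oplus C(c,u).\tag{2}$$

**Generators.** For a grid edge $(c-e_i,c)$, the space $C(c-e_i,c)$ has dimension at most one. If it is nonzero, take the vector $v$ in it with pivot entry $1$ as a generator of grade $(a(c),t(v))$. By (2), the generators along any monotone path from $l$ to $u$ form a basis of $C(l,u)$ with distinct pivots.

**Relations.** Consider a unit square with lowest corner $l$ and highest corner $u$. Its two monotone paths give two bases of $C(l,u)$, related by a unitriangular matrix when ordered by pivot. For each vector $v$ of the first basis, take its expression in the second basis as a relation of grade $(a(u),t(v))$. Each relation has at most three terms.

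These generators and relations present $Z$. To see this, fix a grade $(a',t)$. Let $c_i$ be the largest position in $[1,m]$ whose $i$th coordinate is at most $a'_i$, or $0$ if there is none. The generators present at this grade are the edge vectors $v$ in $[0,c]$ with $t(v)\le t$.

Modulo the relations present, the span of these generators along a monotone path from $0$ to $c$ is unchanged when the path is moved across a square. It is therefore independent of the path. Every edge of $[0,c]$ lies on such a path, so the generators along one path span the whole quotient. They map to a basis of $Z_{(a',t)}$, which proves the claim.

To present $H$, add one relation for each basis element $\xi$ of $X$. It is the expansion of $f(\xi)$ along a monotone path from $0$ to the point $c$ determined by the grade of $\xi$. The pivots along the path are distinct, so this expansion respects grades.

**Computation.** Subdivide $[0,m]^p$ into dyadic cubes. For a cube $Q=[l,u]$ of side $s$, store $C(l,u)$ restricted to the coordinates
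$$E_Q=(J_u\setminus J_l)\cup\{e:l_i<r_i(e)\le u_i\text{ for some }i\}.$$
There are at most $2ps$ such coordinates. The restriction is injective and preserves pivots. For the whole cube, $C(l,u)=Z_\infty$.

For $c\in Q$, the space $C(l,c)$ is cut out of $C(l,u)$ by the equations $v_e=0$ for those $e\in E_Q$ with $r(e)\not\le c$. Its pivots give $J_c\setminus J_l$. For $l\le l'\le u'\le u$, the space $C(l',u')$ is cut out of $C(l,u')$ by vanishing on $J_{l'}\setminus J_l$.

Also, $E_{Q'}\subseteq E_Q$ for each child $Q'$ of $Q$. So the data of the $2^p$ children can be computed in time $O(s^\omega)$. At a unit cube, we read off its generators and square relations in constant time.

To expand the vectors $f(\xi)$, pass *requests* down the same recursion. A request at $Q$ is a pair $(v,c)$ with $c\in Q$ and $v\in C(l,c)$. Choose a child $[l',u']$ containing $c$, and write $v=v''+v'$ according to
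$$C(l,u)=C(l,l')\oplus C(l',u).$$
By (2), $v'\in C(l',c)$. Send $(v'',l')$ to the lowest child and $(v',c)$ to the chosen child. At a unit cube, expand a request along any monotone path. These paths concatenate to a monotone path from $0$ to the original point $c$.

At each cube, the splitting is one of $2^p$ linear maps. Hence $q$ requests cost $O((q+s)s^{\omega-1})$. At side $s$ there are $(m/s)^p$ cubes and at most $nm/s$ requests. The total time is
$$O\Bigl(\sum_{s=2^j\le m}\bigl(m^ps^{\omega-p}+nm\,s^{\omega-2}\bigr)\Bigr)=O(n^{\max(\omega,d-1)}).$$
This proves Theorem B(2). ∎

## 7. Lower bounds

Let $V$ be an $r$-dimensional space with $d$ finite filtrations. The module $a\mapsto\bigcap_iV^i_{a_i}$ is the kernel of a map of free modules of total rank $(2d-1)r$, as follows.

Let $Y^i$ be free on a basis of $V$ adapted to the $i$th filtration. The $i$th coordinate of each grade is the entry time, and the other coordinates equal a sufficiently small constant $-C$. Put $Y=\bigoplus_iY^i$, and let $W$ consist of $d-1$ copies of $V$ at grade $(-C,\dots,-C)$. The required map is
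$$g(v_1,\dots,v_d)=(v_1-v_2,\dots,v_1-v_d).$$

### Proof of Theorem B(3)

Choose pairwise coprime polynomials $q_1,\dots,q_d\in k[t]$ of a common degree $\delta\ge1$, for instance powers of distinct monic irreducibles. Let $V$ be the space of polynomials of degree less than $\delta(r+1)$. For $j\ge0$, let $V^i_{-j}$ consist of the multiples of $q_i^j$ in $V$. Take $X=0$. Then $n=O(r)$, and for $j\in\mathbb N^d$,
$$\dim H_{-j}=\delta\max(0,\,r+1-|j|),\qquad |j|=j_1+\dots+j_d.$$
The $\binom{r+d-1}{d-1}$ grades $-j$ with $|j|=r$ are minimal in the support of $H$. Each therefore carries a minimal generator. ∎

### Proof of Theorem A(3)

Let $R=k[t_1,t_2,t_3]$ and $\sigma=t_1+t_2+t_3$. Let $B_r$ be the degree-$r$ part of $R/\sigma$, of dimension $r+1$. The ring $R/\sigma$ is a polynomial ring in two variables, in which the $t_i$ are pairwise coprime.

Give $B_r$ three filtrations, placing the multiples of $t_i^e$ at index $-e$ of the $i$th one. Call the resulting trigraded module $Z(r)$. For $j\in\mathbb N^3$ we have $Z(r)_{-j}=t^jB_{r-|j|}$. Hence $Z(r)$ has the minimal resolution
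$$0\to R_{r-1}\xrightarrow{\sigma}R_r\to Z(r)\to0,\tag{3}$$
where $R_r$ and $R_{r-1}$ stand for the free modules on their monomials, and $t^j$ has grade $-j$.

**The input.** Fix $m\ge1$ and take $Z=Z(2m-1)$. Denote its resolution (3) by $F_1\to F_0$.

The three subspaces $U_i=t_i^mB_{m-1}$ of $B_{2m-1}$ have dimension $m$ and pairwise zero intersection. So any two are complementary, and
$$K_\infty=\{(u_1,u_2,u_3)\in U_1\oplus U_2\oplus U_3:u_1+u_2+u_3=0\}$$
projects isomorphically onto each $U_i$. Let $\psi=(\psi_1,\psi_2,\psi_3):B_{m-1}\to K_\infty$ be an isomorphism, to be chosen below.

Read indices modulo $3$. For each $i$, choose a basis $b_0,\dots,b_{m-1}$ of $B_{m-1}$ in which $b_e$ is divisible by exactly the $e$th power of $t_{i+1}$. Let $X^i$ be free on the vectors $\psi_i(b_e)$. The grade of $\psi_i(b_e)$ has coordinates $-m$, $m-e$ and $0$ in positions $i$, $i+1$ and $i+2$ respectively.

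The inclusions $U_i\subseteq B_{2m-1}$ define a graded map $f:X=\bigoplus_iX^i\to Z$. The resulting input has $n=13m$.

The kernel $K$ of $f$ has underlying space $K_\infty$. For $b\neq0$, the vector $\psi(b)$ lies in $K_a$ exactly when $a_i\ge m-\operatorname{ord}_{t_i}(b)$ for all $i$. The other constraints hold automatically, because these lower bounds are positive. So $K$ is $Z(m-1)$ translated by $(m,m,m)$. Its minimal resolution $Q_1\to Q_0$ is given by (3), with generators $\psi(t^l)$ for $|l|=m-1$.

Choose a graded lift $\tau:X\to F_0$ of $f$, and form the resolution (1). Grades in $Q_0$ have three positive coordinates, grades in $X$ have one, and grades in $F_0$ and $F_1$ have none. Together with the minimality of (3), this shows that (1) is minimal.

**A dense submatrix.** Let $\mu=(m-1,m-1,m-1)$ and
$$\Delta=\{j\in\mathbb N^3:|j|=2m-2,\ j\le\mu\}.$$
The substitution $j\mapsto\mu-j$ shows that $|\Delta|=\binom{m+1}2$.

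For $j\in\Delta$ and $\kappa\in K_\infty$, let $\phi_j(\kappa)$ be the coefficient of $t^j$ in $\tau(\kappa)/\sigma$. The entry of $A$ in row $t^j$ and column $\psi(t^l)$ is $-\phi_j(\psi(t^l))$.

The map $\tau$ lifts $U_i$ into $t_i^mR_{m-1}$. Two such lifts of the same vector differ by a multiple of $\sigma t_i^m$. Hence $\phi_j$ can be computed from any such lifts, and it depends on neither $\tau$ nor $\psi$.

We claim that $\phi_j\ne0$ for every $j\in\Delta$. Choose a linear functional $\eta$ on $B_{m-1}$ with $\eta(t^{\mu-j})\ne0$, and put
$$q=\sum_{l\in\Delta}\eta(t^{\mu-l})\,t^l.$$
Suppose $l\le\mu$ and $|l|=2m-1$. Then every $l_i\ge1$, and the coefficient of $t^l$ in $\sigma q$ is $\eta(\sigma t^{\mu-l})=0$. Thus
$$\sigma q=\tilde u_1+\tilde u_2+\tilde u_3,\qquad \tilde u_i\in t_i^mR_{m-1}.$$
The classes of the $\tilde u_i$ define an element $\kappa\in K_\infty$ with $\phi_j(\kappa)=\eta(t^{\mu-j})\ne0$. This proves the claim.

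If $k$ is infinite, a generic $\psi$ makes all the numbers $\phi_j(\psi(t^l))$ nonzero. If $k$ is finite, choose $\psi$ uniformly at random. Each $\psi(t^l)$ is then a uniformly random nonzero vector, so each of these numbers is nonzero with probability at least $1/2$. In either case, some $\psi$ gives at least
$$\tfrac12\binom{m+1}2^2=\Omega(n^4)$$
nonzero entries in the rows $\Delta$ of $A$.

**Independence of the bases.** Any other minimal free resolution differs from this one by graded changes of basis.

The basis elements of $Q_0$ have pairwise incomparable grades, so they are unique up to scalars. For $j\in\Delta$, no basis element of $F_1\oplus X$ other than $t^j$ has grade at least $-j$. Indeed, the grades in $F_1$ are pairwise incomparable, and every grade in $X^i$ has $i$th coordinate $-m<-j_i$.

So the space of graded maps from $F_1\oplus X$ to the free module on one generator of grade $-j$ is one-dimensional. The coordinate functional of $t^j$ is therefore also unique up to a scalar. A change of bases only rescales and permutes the entries counted above, and they remain nonzero. ∎
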